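\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Homometric sets on a line]{Homometric Sets on a Line:\\ A Linear Bound and a Pell Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two finite sets of real numbers are homometric if they have the same multiset of pairwise distances. Skiena, Smith, and Lemke showed that at most $O(n^{1.2325})$ noncongruent $n$-point sets can be mutually homometric, and that $\Omega(n^{0.8107})$ is attained for infinitely many $n$. We prove an upper bound that is linear in the number of distinct distances: at most $(d+1)/4$ noncongruent sets share a distance multiset with $d\geq3$ distinct values. We also construct, for every $n$, more than $n^{\gamma}/8$ noncongruent homometric $n$-element subsets of $\{0,\ldots,2n-1\}$, where $\gamma=\log 2/\log(1+\sqrt2)=0.7864\ldots$. Hence the largest number of $0$--$1$ sequences of length $N$ with the same autocorrelation, counted up to shift and reversal, is $\Omega(N^{\gamma})$ and $O(N)$. The upper bound follows from a subset sum theorem for the nonreciprocal factors of a polynomial with coefficients $0$ and $1$.
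\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Recovering a point set from its pairwise distances is a classical problem, which arose in X-ray crystallography \cite{Pat} and later in the restriction site mapping of DNA. On the line it is called the \textit{turnpike problem}. Two finite subsets of $\R$ are \textit{homometric} if they have the same multiset of pairwise distances, and \textit{congruent} if a translation or a reflection carries one to the other. Homometric sets need not be congruent, even when no distance is repeated \cite{Blo}.

Let $h(A)$ be the number of congruence classes of sets\footnote{The points of a set are always distinct. We do not consider multisets of points.} homometric to $A$, and let $H(n)$ be the maximum of $h(A)$ over all $n$-element sets. Skiena, Smith, and Lemke \cite{SSL,LSS} proved that
\begin{equation}\label{eaa}
    \tfrac12\, n^{0.8107}\leq H(n)\leq \tfrac12\, n^{1.2325},
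\end{equation}
where the upper bound holds for all $n\geq2$ and the lower bound holds for infinitely many $n$.

Both bounds rest on the structure theorem of Rosenblatt and Seymour \cite{RS}. It says that the sets homometric to $A$ arise by reversing factors of the generating function of $A$. For the upper bound, the number of factors that change under reversal is estimated with Smyth's inequality for the Mahler measure \cite{Smy}. This estimate makes no use of the size of the distance set. For subsets of $\{0,\ldots,N\}$ it gives $O(N^{1.2325})$, and the same exponent appears in work on string reconstruction \cite{ADMOP}. For the lower bound, one takes direct sums of scaled copies of a small example. The resulting values of $n$ are therefore highly composite. These two features lead to the following question.

\medskip
\textit{Can $h(A)$ grow faster than the number of distinct distances of $A$? And how large can $h(A)$ be when $n$ is arbitrary and $A$ consists of $n$ integers from an interval of length $O(n)$?}
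\medskip

We answer the first part in the negative. To each irreducible factor that changes under reversal we attach the first exponent at which it changes. We prove that these exponents have distinct subset sums, and that they satisfy no other restriction. Each nonzero subset sum is a distance of $A$, and a linear bound follows. The proof does not use the Mahler measure.

For the second part, we obtain the lower bound $n^{\gamma}/8$ for every $n$, where
\begin{equation}\label{eab}
    \gamma:=\frac{\log2}{\log(1+\sqrt2)}=0.7864\ldots.
\end{equation}
The construction modifies an infinite set, and the number of points is chosen only in the last step. The infinite sets involved can be read as Maya diagrams of partitions. In that language, the closest earlier construction we know is that of Herman and Chung \cite{HC}, which Craven \cite{Cra} developed to obtain arbitrarily many partitions with the same hook lengths. Their partitions can be turned into homometric sets by the same last step, so the qualitative statement $H(n)\to\infty$ can also be extracted from \cite{Cra}. To our knowledge, the exponent $\gamma$ for all $n$ and the linear upper bound are new.

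We do not determine the growth exponent of $H(n)$. Our lower bound is weaker than \eqref{eaa} for the special values of $n$ treated there. Our upper bound is stronger than \eqref{eaa} for sets with fewer than $2n^{1.2325}-1$ distinct distances. For integer sets of diameter $O(n)$, a gap remains between the exponents $\gamma$ and $1$.

The rest of the paper is arranged in the following way. Section \ref{sec:2} sets up generating functions and defines our family of sets. Section \ref{sec:3} states the subset sum theorem and a product formula for that family (Theorems \ref{tca} and \ref{tcb}), and derives the bounds from them (Theorem \ref{tcc}). Section \ref{sec:4} collects the lemmas that are needed in Section \ref{sec:5}, where Theorems \ref{tca} and \ref{tcb} are proved. Appendix \ref{sec:App} contains a proof of the form of the Rosenblatt--Seymour theorem that we use.

\section{Point sets and their generating functions}\label{sec:2}

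We write $[k]:=\{1,\ldots,k\}$ and $L+c:=\{l+c\mid l\in L\}$. The \textit{generating function} of a set $A$ is $P_A:=\sum_{a\in A}x^a$. A nonempty finite set $A\subset\R$ is \textit{normalized} if $\min A=0$. Two finite sets $A$ and $B$ are homometric exactly when
\begin{equation}\label{eba}
    P_A(x)P_A(x^{-1})=P_B(x)P_B(x^{-1}).
\end{equation}

Fix a normalized set $A$, and let $\Gamma$ be the subgroup of $\R$ that it generates. Since $\Gamma$ is free abelian of finite rank, the ring $\Z[\Gamma]$ of finite sums $\sum_{t\in\Gamma}c_tx^t$ with $c_t\in\Z$ is a ring of Laurent polynomials. It is therefore a unique factorization domain, and its units are the elements $\pm x^t$. For a nonzero $F\in\Z[\Gamma]$, let $\deg F$ be the largest exponent that occurs in $F$.

We call $F$ \textit{standard} if its lowest term is $1$ and its highest term is $x^{\deg F}$. The \textit{reversal} of a standard element $F$ is the standard element
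\[
    F^*:=x^{\deg F}F(x^{-1}).
\]
Reversal is a multiplicative involution, and it preserves irreducibility. We call $F$ \textit{reciprocal} if $F^*=F$.

The element $P_A$ is a product of standard irreducible elements. Indeed, its lowest and highest coefficients are $1$. So after multiplying by units, we may assume that every irreducible factor has lowest term $1$ and highest coefficient $\pm1$. A factor with highest coefficient $-1$ would vanish at some real $x>0$, whereas $P_A(x)>0$ for all $x>0$. Thus we can write
\begin{equation}\label{ebb}
    P_A=G\,f_1\cdots f_k,
\end{equation}
where $G$ is standard and reciprocal, and $f_1,\ldots,f_k$ are standard, irreducible, and not reciprocal. The factors are listed with multiplicity. For $S\subseteq[k]$, we put
\begin{equation}\label{ebc}
    Q_S:=G\prod_{i\in S}f_i^*\prod_{i\notin S}f_i.
\end{equation}

Let $a_i$ be the smallest exponent that occurs in $f_i^*-f_i$. It is positive, because $f_i$ and $f_i^*$ have the same lowest term. We call $a_1,\ldots,a_k$ the \textit{critical exponents} of $A$. For $I\subseteq[k]$, we write $a(I):=\sum_{i\in I}a_i$.

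We next define our family of sets. Let
\begin{equation}\label{ebd}
    m_0=m_1=1,\qquad m_{j+1}=2m_j+m_{j-1}\quad(j\geq1),\qquad c_r:=\sum_{j=1}^{r}m_{j+1}\quad(r\geq0).
\end{equation}
The first values are $(m_j)_{j\geq0}=(1,1,3,7,17,41,\ldots)$ and $(c_r)_{r\geq0}=(0,3,10,27,68,\ldots)$. Starting from $L_0:=\Z_{\geq0}$, we define infinite sets $L_1,L_2,\ldots$ by
\begin{equation}\label{ebe}
    L_r:=\bigl(L_{r-1}\setminus(L_{r-1}+m_r)\bigr)\cup(L_{r-1}+m_{r+1}).
\end{equation}
For a positive integer $n$, we then set
\begin{equation}\label{ebf}
    A_{r,n}:=L_r\setminus(L_r+n).
\end{equation}
For example, $L_1=\{0\}\cup\Z_{\geq3}$ and $L_2=\{0,4,5,7\}\cup\Z_{\geq10}$, so that $A_{2,7}=\{0,4,5,10,13,15,16\}$. This set is homometric, but not congruent, to $\{0,3,5,6,11,15,16\}$.

\section{A subset sum theorem and bounds for the number of homometric sets}\label{sec:3}

We begin with two theorems whose proofs are deferred to Section \ref{sec:5}. The first one characterizes the possible lists of critical exponents.

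\begin{thm}\label{tca}
Positive real numbers $a_1,\ldots,a_k$ are the critical exponents of some normalized set if and only if the $2^k$ sums $a(I)$, $I\subseteq[k]$, are pairwise distinct.
\end{thm}

The second one describes the sets \eqref{ebf}.

\begin{thm}\label{tcb}
Let $r\geq0$ and $n\geq1$ be integers such that $n=m_{r+1}$ or $n\geq c_r$. Then
\begin{equation}\label{eca}
    P_{A_{r,n}}=\frac{1-x^n}{1-x}\prod_{j=1}^{r}\bigl(1-x^{m_j}+x^{m_{j+1}}\bigr).
\end{equation}
The set $A_{r,n}$ has $n$ elements, it is contained in $\{0,\ldots,n-1+c_r\}$, and $h(A_{r,n})\geq2^{r-1}$.
\end{thm}

We can now state the bounds. Let $K(N)$ be the maximum of $h(A)$ over all nonempty sets $A\subseteq\{0,\ldots,N\}$. Equivalently, $K(N)$ is the largest number of $0$--$1$ sequences of length $N+1$ with the same aperiodic autocorrelation, counted up to shift and reversal. Recall $\gamma$ from \eqref{eab}.

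\begin{thm}\label{tcc}
The following bounds hold.
\begin{enumerate}
    \item If a finite set $A\subset\R$ determines exactly $d\geq3$ distinct positive distances, then
    \begin{equation}\label{ecb}
        h(A)\leq\frac{d+1}{4}.
    \end{equation}
    \item For every $n\geq1$, there is an $n$-element set $A\subseteq\{0,\ldots,2n-1\}$ such that
    \begin{equation}\label{ecc}
        h(A)>\frac{n^{\gamma}}{8}.
    \end{equation}
    \item For every $N\geq3$,
    \begin{equation}\label{ecd}
        \frac{N^{\gamma}}{16}<K(N)\leq\frac{N+1}{4}.
    \end{equation}
\end{enumerate}
\end{thm}

Besides Theorems \ref{tca} and \ref{tcb}, the proof uses one known fact, stated as Lemma \ref{tdb} below: the elements $Q_S$ are precisely the generating functions of the normalized sets homometric to $A$.

\begin{proof}[Proof of Theorem \ref{tcc}]
\textbf{Part (1).} We may assume that $A$ is normalized. Put $D:=\max A$ and use the notation of \eqref{ebb} and \eqref{ebc}. If $k=0$, then $h(A)=1$ and there is nothing to prove. So let $k\geq1$, and let $B_S$ be the set with generating function $Q_S$. Since $Q_S^*=Q_{[k]\setminus S}$, the sets $B_S$ and $B_{[k]\setminus S}$ are mirror images. Hence
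\begin{equation}\label{ece}
    h(A)\leq2^{k-1}.
\end{equation}

For $I\subseteq[k]$, we have
\begin{equation}\label{ecf}
    \sum_{S\subseteq I}(-1)^{|I\setminus S|}Q_S=G\prod_{i\in I}(f_i^*-f_i)\prod_{i\notin I}f_i.
\end{equation}
The smallest exponent on the right side is $a(I)$, so $a(I)\in B_S$ for at least one $S$. This set $B_S$ also contains $0$ and $D$, and it has the same distances as $A$. Consequently, each of the numbers
\begin{equation}\label{ecg}
    a(I),\qquad D-a(I)\qquad(I\subseteq[k])
\end{equation}
is either $0$ or a distance of $A$.

The coefficients of $x^t$ and $x^{\deg f_i-t}$ in $f_i^*-f_i$ are negatives of each other. Therefore $\deg f_i-a_i$ occurs as an exponent in $f_i^*-f_i$ and is different from $a_i$, which gives $2a_i<\deg f_i$. Summing over $i$, we get $2a([k])<D$. So all the numbers $a(I)$ are smaller than $D/2$, and all the numbers $D-a(I)$ are larger than $D/2$. By Theorem \ref{tca}, the $2^{k+1}$ numbers in \eqref{ecg} are then pairwise distinct. Thus $2^{k+1}\leq d+1$, and \eqref{ecb} follows from \eqref{ece}.

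\medskip
\textbf{Part (2).} Let $\lambda:=1+\sqrt2$, so that $\lambda^2=2\lambda+1$ and $\lambda^\gamma=2$. By induction on $r$, \eqref{ebd} gives $2(c_r+2)=m_{r+1}+m_{r+2}$. The sequences $(c_{r+1}+2)_{r\geq0}$ and $(5\lambda^r)_{r\geq0}$ therefore both satisfy the recurrence $u_{r+1}=2u_r+u_{r-1}$. The first starts with $5,12$, and the second starts with $5,5\lambda$, where $5\lambda>12$. It follows that
\begin{equation}\label{ech}
    c_{r+1}<5\lambda^r\qquad\text{for all }r\geq0.
\end{equation}

Given $n$, choose $r$ with $c_r\leq n<c_{r+1}$ and take $A:=A_{r,n}$. By Theorem \ref{tcb}, this is an $n$-element subset of $\{0,\ldots,2n-1\}$. Since $5<\lambda^2$, \eqref{ech} gives $n<\lambda^{r+2}$. Hence
\[
    n^\gamma<2^{r+2}\leq8\,h(A).
\]

\medskip
\textbf{Part (3).} A subset of $\{0,\ldots,N\}$ determines $d\leq N$ distinct positive distances. If $d\geq3$, we apply Part (1). If $d\leq2$, then the inequality $2^{k+1}\leq d+1$, which was proved above for every $k\geq1$, forces $k=0$ and $h(A)=1$. This proves the upper bound.

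For the lower bound, apply Part (2) with $n=\lceil N/2\rceil$. Then $2n-1\leq N$ and $n^\gamma\geq N^\gamma/2$.
\end{proof}

\begin{remark}\label{tcd}
Theorem \ref{tcc} also bounds the number of coincidences among principal specializations of Schur polynomials. Let $\mu$ be a partition with at most $n$ parts, and put $z_i:=\mu_i+n-i$. By \cite[Section 7.21]{Sta}, the polynomial $s_\mu(1,q,\ldots,q^{n-1})$ is a power of $q$ times
\[
    \prod_{1\leq i<j\leq n}\frac{1-q^{z_i-z_j}}{1-q^{j-i}}.
\]
This product is also the volume generating function for lozenge tilings of a trapezoid with dents at $z_1,\ldots,z_n$. The polynomials $1-q^t$, $t\geq1$, are multiplicatively independent. So two $n$-element sets of dents give the same product exactly when they are homometric. For a base of length $N+1\geq4$, at most $(N+1)/4$ noncongruent sets of $n$ dents can therefore share a generating function, and for a suitable $n$ more than $N^\gamma/16$ do.
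\end{remark}

\section{Preliminaries: reversals, Boolean functions, and shifts}\label{sec:4}

The first two lemmas are known. The first says that reversing a factor cannot create a coefficient other than $0$ or $1$; see \cite{LSS} and \cite{Fil}. We include its short proof.

\begin{lemma}\label{tda}
Let $A$ be a normalized set, and suppose that $P_A=EF$ with $E$ and $F$ standard. Then $EF^*$ is the generating function of a normalized set homometric to $A$.
\end{lemma}

\begin{proof}
Write $Q:=EF^*=\sum_tq_tx^t$. Then $Q(1)=P_A(1)$ and $Q(x)Q(x^{-1})=P_A(x)P_A(x^{-1})$. The first identity gives $\sum_tq_t=|A|$, and the constant term of the second gives $\sum_tq_t^2=|A|$. Hence $\sum_tq_t(q_t-1)=0$. Each $q_t$ is an integer, so every summand is nonnegative, and therefore $q_t\in\{0,1\}$ for all $t$. Since $Q$ is standard, the claim follows from \eqref{eba}.
\end{proof}

The second combines Lemma \ref{tda} with the theorem of Rosenblatt and Seymour \cite{RS}. Its proof is in Appendix \ref{sec:App}.

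\begin{lemma}\label{tdb}
Let $A$ be a normalized set. The generating functions of the normalized sets homometric to $A$ are precisely the elements $Q_S$, $S\subseteq[k]$, defined in \eqref{ebc}.
\end{lemma}

The next lemma concerns the expansion of a Boolean function as a multilinear polynomial. It is the source of the subset sum condition.

\begin{lemma}\label{tdc}
Let $a_1,\ldots,a_k$ and $t$ be positive real numbers. Suppose that real numbers $\beta_U$, $U\subseteq[k]$, satisfy the following conditions.
\begin{enumerate}
    \item $\sum_{U\subseteq S}\beta_U\in\{0,1\}$ for every $S\subseteq[k]$.
    \item $\beta_U=0$ whenever $a(U)>t$.
    \item $\beta_U>0$ whenever $a(U)=t$.
\end{enumerate}
Then there are no disjoint sets $I,J\subseteq[k]$ with $a(I)=a(J)=t$.
\end{lemma}

\begin{proof}
By (1), for every $S\subseteq[k]$ we have
\[
    \sum_{W\subseteq S}\beta_W=\Bigl(\sum_{U\subseteq S}\beta_U\Bigr)^2=\sum_{W\subseteq S}\ \sum_{U\cup V=W}\beta_U\beta_V,
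\]
where the last sum is over ordered pairs $(U,V)$. M\"obius inversion gives
\begin{equation}\label{eda}
    \beta_W=\sum_{U\cup V=W}\beta_U\beta_V\qquad\text{for every }W\subseteq[k].
\end{equation}

Suppose that such $I$ and $J$ exist, and take $W:=I\cup J$. Then $a(W)=2t>t$, so the left side of \eqref{eda} is $0$ by (2). Now consider a nonzero term $\beta_U\beta_V$ on the right side. By (2), we have $a(U)\leq t$ and $a(V)\leq t$. On the other hand, $a(U)+a(V)\geq a(W)=2t$. Hence $a(U)=a(V)=t$, and the term is positive by (3). The positive term $\beta_I\beta_J$ does occur, so the right side is positive. This is a contradiction.
\end{proof}

The last lemma describes one step of the recursion \eqref{ebe}. We call a nonnegative integer $c$ a \textit{shift} of a set $L\subseteq\Z_{\geq0}$ if $L+c\subseteq L$. In particular, $0$ is always a shift. For infinite $L$, we regard $P_L$ as a formal power series.

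\begin{lemma}\label{tdd}
Let $u$ and $v$ be shifts of $L\subseteq\Z_{\geq0}$, and put
\[
    L':=\bigl(L\setminus(L+u)\bigr)\cup(L+u+v).
\]
Then $P_{L'}=(1-x^u+x^{u+v})P_L$. Moreover, if $c$ is a shift of $L$, then $u+v+c$ is a shift of $L'$.
\end{lemma}

\begin{proof}
We have $L+u+v\subseteq L+u\subseteq L$. So the union defining $L'$ is disjoint, and its two parts have generating functions $(1-x^u)P_L$ and $x^{u+v}P_L$. This proves the first claim. The same inclusions give $L'\subseteq L$, and therefore
\[
    L'+u+v+c\subseteq(L+c)+u+v\subseteq L+u+v\subseteq L'.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{tca} and \ref{tcb}}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{tca}]
Let $a_1,\ldots,a_k$ be the critical exponents of a normalized set $A$. Interchanging the names of $f_i$ and $f_i^*$ changes neither $a_i$ nor the family of elements $Q_S$. We may thus assume that, for every $i$, the coefficient of $x^{a_i}$ in $f_i^*-f_i$ is positive. For $U\subseteq[k]$, put
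\[
    \Delta_U:=G\prod_{i\in U}(f_i^*-f_i)\prod_{i\notin U}f_i.
\]
The elements $G$ and $f_i$ have lowest term $1$, so the lowest term of $\Delta_U$ is a positive multiple of $x^{a(U)}$. Substituting $f_i^*=f_i+(f_i^*-f_i)$ into \eqref{ebc} and expanding, we obtain
\begin{equation}\label{eea}
    Q_S=\sum_{U\subseteq S}\Delta_U.
\end{equation}

Suppose that $a(I)=a(J)$ for two different subsets $I$ and $J$ of $[k]$. After removing $I\cap J$ from both, we may assume that they are disjoint. At least one of them is nonempty, so $t:=a(I)=a(J)$ is positive. Let $\beta_U$ be the coefficient of $x^t$ in $\Delta_U$.

By \eqref{eea}, the sum $\sum_{U\subseteq S}\beta_U$ is a coefficient of $Q_S$, and it lies in $\{0,1\}$ by Lemma \ref{tdb}. Our description of the lowest term of $\Delta_U$ shows that $\beta_U=0$ if $a(U)>t$ and that $\beta_U>0$ if $a(U)=t$. All three conditions of Lemma \ref{tdc} are satisfied, which contradicts the existence of $I$ and $J$. Hence the sums $a(I)$ are pairwise distinct.

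Conversely, let $a_1,\ldots,a_k$ be positive real numbers with pairwise distinct subset sums. Choose real numbers $d_i>2a_i$ that are linearly independent over $\mathbb{Q}$ modulo the $\mathbb{Q}$-span of $a_1,\ldots,a_k$, and consider
\begin{equation}\label{eeb}
    \prod_{i=1}^{k}\bigl(1+x^{a_i}+x^{d_i}\bigr).
\end{equation}
The exponents in the expansion of this product are the numbers $a(I)+\sum_{j\in J}d_j$ with $I\cap J=\varnothing$. Such a number determines $J$ by the choice of the $d_j$, and it then determines $I$ by our assumption. So \eqref{eeb} is the generating function of a normalized set $A$.

The group generated by $A$ is $\Gamma_0\oplus\Z d_1\oplus\cdots\oplus\Z d_k$, where $\Gamma_0$ is generated by the $a_i$. The $i$th factor of \eqref{eeb} is a monic polynomial of degree one in the variable $x^{d_i}$, with nonzero constant term in $\Z[\Gamma_0]$. It is therefore irreducible. Its reversal differs from it by $x^{d_i-a_i}-x^{a_i}$, and $a_i<d_i-a_i$. Hence the critical exponents of $A$ are $a_1,\ldots,a_k$.
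\end{proof}

\begin{proof}[Proof of Theorem \ref{tcb}]
Put $g_j:=1-x^{m_j}+x^{m_{j+1}}$ for $j\geq1$. We prove the following two statements by induction on $r$.
\begin{itemize}
    \item[(a)] $P_{L_r}=g_1\cdots g_r/(1-x)$.
    \item[(b)] The numbers $m_{r+1}$ and $m_{r+1}+m_r$, and all integers $c\geq c_r$, are shifts of $L_r$.
\end{itemize}
Both hold for $r=0$, because every nonnegative integer is a shift of $L_0$.

Let $r\geq1$. By (b) for $r-1$, the numbers $u:=m_r$ and $v:=m_r+m_{r-1}$ are shifts of $L_{r-1}$. By \eqref{ebd}, their sum is $m_{r+1}$. So $L_r$ is the set $L'$ of Lemma \ref{tdd} for $L=L_{r-1}$, and (a) follows. The same lemma shows that $m_{r+1}+c$ is a shift of $L_r$ for every shift $c$ of $L_{r-1}$. We apply this with $c=0$, with $c=m_r$, and with every $c\geq c_{r-1}$. Since $m_{r+1}+c_{r-1}=c_r$, this gives (b).

Now let $n$ be as in the theorem. By (b), we have $L_r+n\subseteq L_r$, so $P_{A_{r,n}}=(1-x^n)P_{L_r}$. Together with (a), this proves \eqref{eca}. The right side of \eqref{eca} is a standard polynomial of degree $n-1+c_r$. Its value at $x=1$ is $n$, because $g_j(1)=1$ for every $j$. Thus $A_{r,n}$ is a normalized $n$-element subset of $\{0,\ldots,n-1+c_r\}$.

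It remains to count homometric sets. The proof of Lemma \ref{tda} applies verbatim to factorizations in $\Z[x]$. So for each $S\subseteq[r]$, the polynomial
\[
    R_S:=\frac{1-x^n}{1-x}\prod_{j\in S}g_j^*\prod_{j\in[r]\setminus S}g_j
\]
is the generating function of a normalized set homometric to $A_{r,n}$.

We claim that these $2^r$ polynomials are pairwise distinct. Suppose that $R_S=R_T$ with $S\neq T$. Canceling the common factors, we get
\begin{equation}\label{eec}
    \prod_{j\in S\setminus T}g_j^*\prod_{j\in T\setminus S}g_j=\prod_{j\in S\setminus T}g_j\prod_{j\in T\setminus S}g_j^*.
\end{equation}
Let $i$ be the smallest index that appears in \eqref{eec}. We have $g_j^*=1-x^{m_j+m_{j-1}}+x^{m_{j+1}}$ and $m_1<m_2<\cdots$. Hence, modulo $x^{m_i+1}$, the factor $g_i$ is congruent to $1-x^{m_i}$, and every other factor in \eqref{eec} is congruent to $1$. So one side of \eqref{eec} is congruent to $1-x^{m_i}$ and the other to $1$, which is impossible.

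A congruence class contains at most two normalized sets. Therefore $h(A_{r,n})\geq2^{r-1}$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{tdb}}\label{sec:App}

The argument below is the unique factorization argument of \cite{RS}.

\begin{proof}[Proof of Lemma \ref{tdb}]
By Lemma \ref{tda} with $F=\prod_{i\in S}f_i$, every $Q_S$ is the generating function of a normalized set homometric to $A$.

Conversely, let $B$ be such a set. Each nonzero element of $B$ is a distance of $B$, and hence of $A$. So $B\subset\Gamma$. The two sets also have the same largest distance, so $\max B=\max A$, and \eqref{eba} becomes
\begin{equation}\label{efa}
    P_BP_B^*=P_AP_A^*.
\end{equation}

As in Section \ref{sec:2}, both $P_A$ and $P_B$ are products of standard irreducible elements of $\Z[\Gamma]$. These factorizations are unique up to order, because two associate standard elements are equal. For a standard irreducible element $f$, let $e_A(f)$ and $e_B(f)$ be its multiplicities in $P_A$ and $P_B$. Comparing the multiplicities of $f$ on the two sides of \eqref{efa}, we find
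\[
    e_B(f)+e_B(f^*)=e_A(f)+e_A(f^*).
\]
If $f$ is reciprocal, this says that $e_B(f)=e_A(f)$. Otherwise, it says that $P_A$ and $P_B$ have the same total number of factors from the pair $\{f,f^*\}$. Hence $P_B$ is obtained from \eqref{ebb} by reversing some of the factors $f_1,\ldots,f_k$. In other words, $P_B=Q_S$ for some $S\subseteq[k]$.
\end{proof}

\end{document}
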